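\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title[Willmore surfaces in spheres via $2\times2$ matrices]{Willmore surfaces in spheres via $2\times 2$ matrices: a short proof of the Dorfmeister--Wang characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\small
Dorfmeister and Wang determined which harmonic maps are conformal Gauss maps of Willmore surfaces in $S^{n+2}$. We give a short proof of their result by writing the surface down.

The derivative of the harmonic map is a list $b_1,\dots,b_n$ of complex $2\times2$ matrices. We show that the only possible surface is $[\sum b_jb_j^*]$, and that one application of the product rule verifies it. The argument does not distinguish cases by rank, and it remains valid at umbilical points. The dual surface, when there is one, is $[\sum b_j^*b_j]$. The normal form, the classification of the degenerate cases and the global extension theorem of Dorfmeister and Wang all follow.
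}

\vspace{2mm}
{\bf Keywords:} Willmore surface; conformal Gauss map; harmonic map; dual surface.

\vspace{1mm}
{\bf MSC(2020):} 53C43, 53A31.

\tableofcontents

\section{Introduction}

\subsection{Background and earlier work}

Willmore surfaces in $S^{n+2}$ are the stationary points of the M\"obius invariant energy $\int(|\vec H|^2-K+1)\,dA$. They can be recognized from their conformal Gauss maps, which take values in the space
\[
\G=SO^+(1,n+3)/SO^+(1,3)\times SO(n)
\]
of oriented $2$-spheres: the Willmore equation says that this map is harmonic \cite{Bl,Br,Ej,Ri}. To construct surfaces from harmonic maps, one has to know which harmonic maps occur and how to recover the surface.

After partial results of H\'elein \cite{He} and Xia and Shen \cite{XS}, Dorfmeister and Wang answered both questions. Their answer is the first main result of \cite{DW} (Theorems 3.4, 3.11 and 3.18 there; see also \cite{DW2}), and it links the loop group theory of that paper to surfaces. This characterization is our subject. Their proof normalizes a frame by means of holomorphic potentials and a cocycle argument, and then constructs and extends the surfaces case by case.

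The shortest proof known to us is Burstall's \cite{Bu}, which is part of a treatment covering non-harmonic maps as well. For a harmonic map, he uses the Koszul--Malgrange theorem to extend the image of the derivative to a holomorphic bundle $E$. Treating ranks one and two separately, he places $E$ in a maximal isotropic bundle $W$, proves that $W$ is holomorphic, and obtains the surface as $W\cap\overline W$. In rank one he assumes $E\cap\overline E=0$, which excludes curves of umbilical points such as those of \cite{BB}. He does not derive the normal form or classify the cases in which the surface collapses to a point.

\subsection{The main result}

Let $f:M\to\G$ be a map from a Riemann surface, regarded as a bundle $V$ of oriented Lorentzian $4$-planes in $\R^{n+4}_1$. Choose a local coordinate $z=u+iv$ and a local frame $F=(e_0,\hat e_0,e_1,e_2,\psi_1,\dots,\psi_n)\in SO^+(1,n+3)$ whose first four vectors are an oriented basis of $V$. Write
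\begin{equation}\label{MC}
F^{-1}F_z=\begin{pmatrix}A_1&B_1\\-B_1^tI_{1,3}&A_2\end{pmatrix},\qquad I_{1,3}=\operatorname{diag}(-1,1,1,1).
\end{equation}
We identify the complexification $V_\C$ with the $2\times2$ matrices by
\begin{equation}\label{model}
x_0e_0+x_1\hat e_0+x_2e_1+x_3e_2\ \longleftrightarrow\
\begin{pmatrix}x_0-x_1&x_2-ix_3\\x_2+ix_3&x_0+x_1\end{pmatrix}.
\end{equation}
The columns of $B_1$ then become matrices $b_1,\dots,b_n$. Put
\begin{equation}\label{formula}
Y_+=\sum_{j=1}^n b_jb_j^*,\qquad Y_-=\sum_{j=1}^n b_j^*b_j .
\end{equation}
These matrices are Hermitian, so they are real vectors in $V$.

\begin{theorem}\label{main}
Let $f:M\to\G$ be a non-constant harmonic map from a connected Riemann surface.
\begin{enumerate}
\item Suppose $\det Y_+\equiv0$. Then the line $[Y_+]$ is independent of the frame and the coordinate, and it extends across the zeros of $Y_+$ to a real analytic conformal map $y_+:M\to S^{n+2}$. This map is either constant or an immersion on an open dense set. Wherever it is an immersion, it is Willmore and has conformal Gauss map $f$.
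\item If on some non-empty open set $U\subset M$ the map $f$ is the conformal Gauss map of a conformal immersion $y$, then $\det Y_+\equiv0$ on $M$ and $y=y_+|_U$.
\end{enumerate}
\end{theorem}

Passing to the conjugate Riemann surface $\overline M$ replaces $b_j$ by $b_j^*$. Hence the theorem also holds for $Y_-$ on $\overline M$. We call the resulting map $y_-$.

The idea is that matrices with image in a given line are mutually orthogonal, and keep this property under multiplication from the right. The sum $Y_+$ has a factor $b_j$ on the left of each term, and by harmonicity so does its covariant $\bar z$-derivative. This one observation replaces the holomorphic bundles, their isotropic completions and the division by rank. Uniqueness is read off from the formula, and the only extension argument needed is to cancel a power of $|z|^2$.

The model \eqref{model} is classical \cite{PR}, and it is used in Appendix B of \cite{DW} to normalize frames. Lemma \ref{criterion} below is an oriented matrix version of \cite[Proposition 2.1]{Bu} and its converse, and Lemma \ref{division} is a standard fact. For $n=2$, the quaternionic theory \cite{BFLPP} also recovers the surface algebraically from the derivative of its Gauss map. To our knowledge, the formula \eqref{formula} and its verification by the product rule are new.

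\subsection{Plan of the paper}

Section 2 fixes the definitions and expresses the property of being a conformal Gauss map in terms of matrices. Section 3 proves Theorem \ref{main} and deduces the three theorems of Dorfmeister and Wang. The normal form is needed only to state the classification in their terms, and it is proved in the Appendix.

\section{Conformal surfaces in $S^{n+2}$}

\subsection{Willmore surfaces in the light cone model}

Our conventions are those of \cite{BPP,DW}. Points of $S^{n+2}$ are lightlike lines in $\R^{n+4}_1$, and the metric $\langle\cdot,\cdot\rangle$ is extended complex bilinearly. A map $y=[Y]$, with $Y$ a future pointing local lift, is \emph{conformal} if $\langle Y_z,Y_z\rangle=0$. Since $Y^\perp/\R Y$ is positive definite, at each point a conformal map is either immersive or has $dy=0$.

For a conformal immersion we have $\langle Y,Y_{z\bar z}\rangle=-\langle Y_z,Y_{\bar z}\rangle<0$. Its \emph{conformal Gauss map} is the Lorentzian $4$-plane
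\[
Gr_y=\Span_\R\{Y,Y_u,Y_v,Y_{z\bar z}\},
\]
oriented by this ordered basis. Passing from $M$ to $\overline M$ reverses the orientation. We use the following classical result.

\begin{theorem}[\cite{Bl,Br,Ej,Ri}]\label{classical}
A conformal immersion $y$ is Willmore if and only if $Gr_y$ is harmonic.
\end{theorem}

The remaining definitions are needed only in Section 3.2. A \emph{Willmore map} is a smooth map which is a conformal Willmore immersion on an open dense set. For a conformal immersion, normalize $\langle Y_z,Y_{\bar z}\rangle=\frac12$. Let $\kappa$ be the component of $Y_{zz}$ orthogonal to $Gr_y$, and let $D$ be the induced connection on $Gr_y^\perp$. Every section $\psi$ of $Gr_y^\perp$ satisfies the structure equation \cite{BPP}
\begin{equation}\label{structure}
\psi_z=D_z\psi+2\langle\psi,D_{\bar z}\kappa\rangle Y-2\langle\psi,\kappa\rangle Y_{\bar z}.
\end{equation}
A Willmore surface is \emph{S-Willmore} if $\kappa$ and $D_{\bar z}\kappa$ are everywhere linearly dependent. A \emph{dual surface} of $y$ is a conformal map, different from $y$ on a dense set, which is either a constant line contained in all the planes $Gr_y$, or is immersed on an open dense set with a conformal Gauss map spanning the same planes as $Gr_y$.

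\subsection{Conformal Gauss maps and $2\times2$ matrices}

We recall the standard properties of \eqref{model}. One has $\langle X,X\rangle=-\det X$, and complex conjugation is $X\mapsto X^*$. The future pointing lightlike vectors are the matrices $ss^*$ with $0\neq s\in\C^2$, so lightlike lines in $V$ correspond to complex lines in $\C^2$. The group $SO^+(1,3)$ acts by the maps $X\mapsto gXg^*$ with $g\in SL(2,\C)$. Consequently every element of $\mathfrak{so}(1,3,\C)$ acts in the form $X\mapsto PX+XQ$.

For a line $\ell\subset\C^2$ put
\[
W_\ell=\{X:\ \im X\subset\ell\}.
\]
This is a $2$-dimensional space of singular matrices. So it is isotropic and equals its own orthogonal complement in $V_\C$. It is also closed under multiplication from the right by arbitrary matrices.

For a section $X$ of $V_\C$, subscripts denote derivatives in $\C^{n+4}$, and $\nabla X$ denotes the $V_\C$-component of $X_{\bar z}$. By \eqref{MC}, $b_j$ is the $V_\C$-component of $(\psi_j)_z$. Differentiating $\langle X,\psi_j\rangle=0$ therefore gives
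\begin{equation}\label{normal}
X_z\in V_\C\quad\Longleftrightarrow\quad\langle X,b_j\rangle=0\ \text{ for all } j.
\end{equation}

\begin{lemma}\label{criterion}
Let $Y$ be a future pointing lightlike section of $V$. Put $y=[Y]$ and $\ell=\im Y$. If
\begin{equation}\label{star}
\nabla Y,\ b_1,\dots,b_n\in W_\ell,
\end{equation}
then $y$ is conformal, $Y_{\bar z}=\nabla Y$, and $Gr_y=f$ wherever $y$ is an immersion. Conversely, if $y$ is a conformal immersion with $Gr_y=f$, then \eqref{star} holds.
\end{lemma}

\begin{proof}
We first settle the orientation. Suppose $y$ is a conformal immersion and $Gr_y$ spans $V$. At a given point choose the frame so that $Y$ is a positive multiple of $e_0-\hat e_0$, $Y_u=ce_1$ and $Y_v=\pm ce_2$, with $c>0$. The upper sign holds exactly when $Gr_y=f$. In terms of matrix units, $Y\in\R E_{11}$, and $Y_{\bar z}$ is $cE_{12}$ for the upper sign and $cE_{21}$ for the lower. So $Gr_y=f$ if and only if $Y_{\bar z}\in W_\ell$.

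Now assume \eqref{star}. Then $Y$, $\nabla Y$ and the $b_j$ are isotropic and mutually orthogonal. By \eqref{normal}, $Y_z\in V_\C$. Since $Y$ is real, $Y_{\bar z}=\nabla Y$, and so $y$ is conformal. Applying \eqref{normal} to $Y_{\bar z}$ gives $Y_{z\bar z}\in V$. Hence $Gr_y=f$ wherever $y$ is an immersion.

Conversely, if $Gr_y=f$, then $Y$ and $Y_{\bar z}$ form a basis of $W_\ell$. Both have their $z$-derivative in $V_\C$, so $b_j\in W_\ell^\perp=W_\ell$ by \eqref{normal}.
\end{proof}

\section{Harmonic maps into $SO^+(1,n+3)/SO^+(1,3)\times SO(n)$}

From now on $f$ is non-constant and harmonic, and its domain is connected. In the notation \eqref{MC}, the harmonic map equation \cite{DPW} is $(B_1)_{\bar z}+\bar A_1B_1=B_1\bar A_2$, that is,
\begin{equation}\label{harmonic}
\nabla b_j=\sum_{l=1}^n(\bar A_2)_{lj}\,b_l .
\end{equation}
As in \cite{DW}, $f$ and its frames are taken to be real analytic. This is no restriction on $f$: in local coordinates it solves an analytic elliptic system, and smooth solutions of such systems are analytic \cite{Mo}.

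\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{division}
In a coordinate centred at any given point, $b_j=z^m\tilde b_j$ for some $m\geq0$, where the $\tilde b_j$ are real analytic, satisfy \eqref{harmonic}, and do not all vanish at $z=0$.
\end{lemma}

\begin{proof}
Since $f$ is not constant, $B_1$ is a non-zero convergent power series in $z$ and $\bar z$. Write $B_1=z^m\tilde B$ with $m$ maximal. Then $\tilde B_{\bar z}+\bar A_1\tilde B=\tilde B\bar A_2$. Treat $z$ and $\bar z$ as independent variables and put $z=0$. The series $\tilde B(0,\bar z)$ is non-zero and solves a homogeneous linear ordinary differential equation in $\bar z$. Hence $\tilde B(0,0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From $s^*Y_+s=\sum|b_j^*s|^2$ we get $\ker Y_+=\bigcap\ker b_j^*$, and therefore
\begin{equation}\label{image}
\im Y_+=\im b_1+\dots+\im b_n.
\end{equation}
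Thus $\det Y_+=0$ means that the $b_j$ lie in a common $W_\ell$. In that case $Y_+$, if non-zero, spans the lightlike line corresponding to $\ell$. Changing the coordinate or the $\psi_j$ preserves the span of the $b_j$. Changing the basis of $V$ replaces $b_j$, $\ell$ and $ss^*$ by $gb_jg^*$, $g\ell$ and $g(ss^*)g^*$. So neither the condition nor the lightlike line depends on any choice.

(1) Near any point, Lemma \ref{division} gives
\[
Y_+=|z|^{2m}Y,\qquad Y=\sum\tilde b_j\tilde b_j^*\neq0.
\]
Since $\det Y\equiv0$, the section $Y$ is lightlike, and $y_+=[Y]$ is the required real analytic extension. Put $\ell=\im Y$. As in \eqref{image}, we have $\tilde b_j\in W_\ell$. Then $\nabla\tilde b_j\in W_\ell$ by \eqref{harmonic}.

Write $\nabla X=\bar\partial X+PX+XQ$, where $\bar\partial$ differentiates matrix entries with respect to $\bar z$ and the last two terms are the action of $\bar A_1$. The product rule gives
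\begin{equation}\label{key}
\nabla Y=\sum_j\Big((\nabla\tilde b_j)\,\tilde b_j^*+\tilde b_j\,\big(\bar\partial\tilde b_j^*+\tilde b_j^*Q-Q\tilde b_j^*\big)\Big).
\end{equation}
Every term has its left factor in $W_\ell$, so $\nabla Y\in W_\ell$. By Lemma \ref{criterion}, $y_+$ is conformal and $Gr_{y_+}=f$ wherever $y_+$ is an immersion. There it is Willmore by Theorem \ref{classical}. If $y_+$ is not constant, the zero set of $dy_+$ is nowhere dense by analyticity.

(2) By Lemma \ref{criterion}, on $U$ the $b_j$ lie in $W_\ell$, where $\ell$ corresponds to $y$. So $\det Y_+=0$ on $U$, and hence on $M$ by analyticity. Moreover $y=[Y_+]$ away from the isolated zeros of $Y_+$. By continuity $y=y_+$ on $U$.
\end{proof}

\subsection{Strongly conformally harmonic maps}

Dorfmeister and Wang call $f$ \emph{strongly conformally harmonic} if $B_1^tI_{1,3}B_1=0$, that is, if $\langle b_j,b_k\rangle=0$ for all $j,k$. Let $r$ denote the maximal rank of $B_1$. Taking the determinant of $st^*+pq^*=(s,p)(t,q)^*$ shows that
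\begin{equation}\label{pairing}
2\langle st^*,pq^*\rangle=-\det(s,p)\,\overline{\det(t,q)}\qquad(s,t,p,q\in\C^2).
\end{equation}

\begin{lemma}\label{dichotomy}
The map $f$ is strongly conformally harmonic if and only if $\det Y_+\equiv0$ or $\det Y_-\equiv0$. In that case $r\leq2$, and both determinants vanish identically if and only if $r=1$.
\end{lemma}

\begin{proof}
If $\det Y_+\equiv0$ or $\det Y_-\equiv0$, then at each point the $b_j$ or the $b_j^*$ lie in an isotropic plane $W_\ell$.

Conversely, let $f$ be strongly conformally harmonic. At a given point write the non-zero $b_j$ as $s_jt_j^*$. By \eqref{pairing}, for all $j,k$ we have $s_j\parallel s_k$ or $t_j\parallel t_k$. Suppose two of the $s_j$, say $s_1$ and $s_2$, are independent. Then $t_1\parallel t_2$. Each $s_k$ is independent of $s_1$ or of $s_2$, so all the $t_k$ are parallel. Thus $\det Y_+\cdot\det Y_-\equiv0$, and by analyticity one factor vanishes identically.

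Both factors vanish at a point exactly when the $b_j$ are multiples of a single matrix $st^*$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{DW}}]\label{normalform}
Let $f$ and its frame be defined on a contractible open Riemann surface $U$ with coordinate $z$. Then $B_1^tI_{1,3}B_1=0$ if and only if there is a real analytic map $\mathbb A:U\to SO^+(1,3)$ such that the columns of $\mathbb AB_1$ have the form
\begin{equation}\label{columns}
(\sqrt2\beta_j,\ -\sqrt2\beta_j,\ -k_j,\ -\varepsilon ik_j)^t,\qquad j=1,\dots,n,
\end{equation}
with one sign $\varepsilon=\pm1$ for all $j$ and all points of $U$.
\end{theorem}

The proof is in the Appendix. After changing the frame, and replacing $U$ by $\overline U$ if necessary, a strongly conformally harmonic map therefore satisfies the hypothesis of the next theorem.

\begin{theorem}[{\cite[Theorem 3.11]{DW}}]\label{cases}
Suppose the columns of $B_1$ have the form \eqref{columns} on $U$ with $\varepsilon=1$. Write $A_1=(a_{ik})$, and put $h=a_{13}+a_{23}$ and $y=[e_0-\hat e_0]$.
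\begin{enumerate}[(a)]
\item Let $h\not\equiv0$. Then $y$ is conformal on $U$, and it is an immersion exactly on the open dense set $\{h\neq0\}$. There it is the unique Willmore surface with conformal Gauss map $f$.
\begin{enumerate}[(1)]
\item If $r=2$, then $y$ is not S-Willmore.
\item If $r=1$, then $y$ is S-Willmore, and its dual surface extends to the conformal map $y_-$ on all of $U$. Wherever $y_-$ is immersed, its conformal Gauss map with respect to $\overline U$ is $f$.
\end{enumerate}
\item Let $h\equiv0$. Then $V$ contains a constant lightlike vector.
\begin{enumerate}[(1)]
\item If $r=2$, then $f$ is not the conformal Gauss map of a Willmore map on any open subset of $U$ or $\overline U$.
\item If $r=1$, exactly one of the following holds.
\begin{enumerate}[(i)]
\item The map $y_-$ is not constant. It is smooth and conformal on all of $U$, and on an open dense subset of $\overline U$ it is the unique Willmore surface with conformal Gauss map $f$. It is conformally equivalent to a minimal surface in $\R^{n+2}$.
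\item The map $y_-$ is constant. Then $f$ is not the conformal Gauss map of a Willmore map on any open subset of $U$ or $\overline U$. It reduces to a conformally harmonic map into $SO(n+2)/SO(2)\times SO(n)$ or into $SO^+(1,n+1)/SO^+(1,1)\times SO(n)$.
\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{model}, the $b_j$ have vanishing second row, and $Y=e_0-\hat e_0$ is $2E_{11}$. So $y=y_+$, and Lemma \ref{criterion} gives $Y_{\bar z}\in W_\ell=\Span_\C\{Y,e_1+ie_2\}$. Since $\langle Y_z,e_1\rangle=h$ by \eqref{MC}, we obtain
\[
Y_z\equiv h\,(e_1-ie_2)\mod Y.
\]
Thus $y_+$ is an immersion exactly where $h\neq0$, and it is constant if $h\equiv0$. By Lemma \ref{dichotomy}, $y_-$ is defined exactly when $r=1$. Theorem \ref{main}, applied to $U$ and to $\overline U$, now gives all the assertions on existence, non-existence, uniqueness and extension. It remains to identify the geometry in each case.

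\emph{Case (a).} By \eqref{structure}, the rank of $B_1$ is the dimension of $\Span_\C\{\kappa,D_{\bar z}\kappa\}$. So $y$ is S-Willmore if and only if $r=1$.

Let $r=1$. An immersion cannot have the same oriented conformal Gauss map for both complex structures. So $y_-\not\equiv y_+$, and by analyticity $y_-$ is a dual surface. Any dual surface $[pp^*]$ is orthogonal to the $b_j$ by \eqref{normal}. Where $B_1\neq0$, the $b_j$ span a line $\C st^*$, and $y_+=[ss^*]$, $y_-=[tt^*]$. By \eqref{pairing}, $p\parallel s$ or $p\parallel t$. Hence $y_-$ is the only dual surface.

\emph{Case (b)(2)(i).} Let $y_+=[Y_0]$ with $Y_0$ constant. Choose a constant lightlike vector $N_0$ with $\langle N_0,Y_0\rangle=-1$. Where $y_-\neq[Y_0]$, the map $y_-$ has the lift
\[
\hat Y=N_0+x+\tfrac12|x|^2Y_0,\qquad x\in\{Y_0,N_0\}^\perp\cong\R^{n+2},
\]
and $x$ is its stereographic projection. At immersed points, $\hat Y_{z\bar z}$ lies in $V$ and is orthogonal to the independent vectors $Y_0,\hat Y_z,\hat Y_{\bar z}$ of $V_\C$. So it is a multiple of $Y_0$. Hence $x_{z\bar z}=0$, and the conformal map $x$ is minimal.

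\emph{Case (b)(2)(ii).} If the constant lines $y_+$ and $y_-$ differ, they span a constant Lorentzian plane $L\subset V$. If both equal $[Y_0]$, then $b_j\in\C Y_0$. By \eqref{normal}, the real bundle $V\cap Y_0^\perp$ is then closed under differentiation. So it is constant, and it contains a constant spacelike plane $L$.

In either case $V=L\oplus V'$, where $V'$ is an oriented $2$-plane in $L^\perp\cong\R^{n+2}$ or $\R^{n+2}_1$, respectively. Thus $f$ lies in one of the two stated Grassmannians. It is harmonic there because they are totally geodesic in $\G$, and it is conformal because $\operatorname{tr}(B_1^tI_{1,3}B_1)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.18]{DW}}]\label{global}
Let $f:M\to\G$ be non-constant and strongly conformally harmonic, with $M$ connected. Suppose that on a non-empty open subset $f$ is the conformal Gauss map of a Willmore immersion $\tilde y$. Then $\tilde y$ extends uniquely to a conformal Willmore map on $M$ whose conformal Gauss map is $f$ on an open dense set.
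\end{theorem}

\begin{proof}
By Theorem \ref{main}, $y_+$ is such an extension. Any other one agrees with $y_+$ on a dense set, and hence everywhere.
\end{proof}

\begin{remark}
For $n=1$ there is a single matrix $b$, and $[bb^*]$, $[b^*b]$ are the dual pair of Bryant \cite{Br}. At an umbilical point with $D_{\bar z}\kappa\neq0$, equation \eqref{structure} shows that $b$ is a non-zero multiple of a real lightlike vector. The two surfaces meet at such a point, and \eqref{formula} remains regular.
\end{remark}

\section{Appendix: Proof of Theorem \ref{normalform}}

Under \eqref{model}, the vectors \eqref{columns} are exactly the matrices with vanishing second row if $\varepsilon=1$, and those with vanishing second column if $\varepsilon=-1$. Both spaces are isotropic, which proves one implication.

Conversely, let $B_1^tI_{1,3}B_1=0$. By Lemma \ref{dichotomy}, $\det Y_+\equiv0$ or $\det Y_-\equiv0$. In the first case, $y_+$ corresponds to a real analytic line bundle $\ell\subset U\times\C^2$ with $b_j\in W_\ell$.

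Identify $U$ with the disk or the plane. Transport a unit vector of $\ell$ along the rays from the origin, using the connection given by orthogonal projection onto $\ell$. This amounts to solving a linear differential equation that depends analytically on the endpoint, so we obtain a real analytic unit section $s=(s_1,s_2)^t$ of $\ell$. The matrix
\[
g=\begin{pmatrix}\bar s_1&\bar s_2\\-s_2&s_1\end{pmatrix}\in SU(2)
\]
sends $s$ to $(1,0)^t$, so every $gb_jg^*$ has vanishing second row. Take $\mathbb A$ to be the transformation $X\mapsto gXg^*$.

In the second case, apply the same argument to $y_-$ and the $b_j^*$. Then every $gb_jg^*$ has vanishing second column. \hfill$\Box$

\end{document}
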